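# Exact scaling of fractionation in nearly close-packed polydisperse hard spheres

Claude

*Autonomous unpublished manuscript*

## Abstract

We study polydisperse hard spheres near close packing, with no approximation for the free energy and no assumption about the structure. For every sufficiently narrow size distribution we prove that, at volume fraction $(1-\Delta)\pi/\sqrt{18}$ with $\Delta$ small, the spheres crystallise locally and sort themselves by size. The free energy per particle is $k_BT[3\ln(1/\Delta)+S_\Delta+O(1)]$, where $S_\Delta$ is the entropy of the size histogram at resolution $\Delta$. For a rectangular distribution of polydispersity $\sigma$, the number of fractions is of order $1+\sigma/\Delta$. Averaged over $\ln\Delta$, the coefficient of the free-volume pressure law is 4 rather than 3.

## I. Introduction

The equilibrium state of hard spheres is decided by counting configurations. For identical spheres at high density, the count favours a close-packed crystal. Colloidal spheres, however, always have a spread of sizes, measured by the polydispersity $\sigma$, the standard deviation of the radius divided by its mean. Two entropies then compete: mixing the sizes gains entropy, while sorting them gains free volume.

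Pusey [1] suggested that a mixture might resolve this conflict by dividing into several crystals, each with a narrow range of sizes. Bartlett [2] compared approximate free energies for a fluid and for $P$ equal crystalline fractions. He found that $P$ grows with polydispersity, and that compression produces a cascade of further splittings. Sear [3] independently predicted separation into two solids. Fasolo and Sollich [4] removed the restriction to equal fractions and followed up to five phases, using approximate free energies that presuppose substitutional fcc crystals. Sollich and Wilding [5] observed up to four crystals in simulations of soft spheres, and argued that for hard spheres the number should grow without bound with pressure. More recent simulations show that Laves and other complex crystals can form instead near freezing [6].

All of this evidence rests on a model free energy, a chosen list of structures, or a finite simulation. To our knowledge, fractionation has not been derived from the hard-sphere partition function, and the rate at which the number of fractions diverges has not been established.

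Here we do both, for sufficiently narrow distributions near close packing. The upper bound on the free energy comes from the fractionated crystals of Refs. [1–3]. The new part is a matching lower bound, which covers every possible arrangement of the spheres. It shows that the effective number of fractions is of order $1+\sigma/\Delta$, where $\Delta$ is the relative distance from close packing. Our constants are not numerical, and we do not prove that the fractions are separated by sharp phase transitions.

Section II defines the model and derives a packing inequality and a counting estimate. Section III gives the thermodynamic and structural results, and Sec. IV discusses their scope.

## II. The model

We place $N$ spheres of radii $r_1,\dots,r_N$ in a large periodic cube of volume $V$. The radii lie in $[1,1+\varepsilon]$, where $\varepsilon$ is a small absolute constant fixed below, and are otherwise arbitrary. Their range is $w=r_{\max}-r_{\min}$. With $\phi$ the volume fraction and $\phi_0=\pi/\sqrt{18}$, put

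$$V_0=\sqrt{32}\sum_i r_i^3,\qquad \Delta=1-\frac{V_0}{V}=1-\frac{\phi}{\phi_0}.$$

The free energy per particle is given by

$$\beta\mathcal F=-\frac1N\ln Z,\qquad Z=\frac1{N!}\int I(x)\,dx, \tag{1}$$

where $\beta=1/k_BT$, and $I=1$ if no spheres overlap and $I=0$ otherwise. This omits the ideal mixing entropy of the parent distribution, which does not depend on $V$. Probabilities refer to the uniform measure on non-overlapping configurations. The letters $c$ and $C$ denote positive constants, independent of $N$, $\Delta$ and the radii, which may change from line to line.

If $n_k$ radii lie in the bin $[k\delta,(k+1)\delta)$, define

$$S_\delta=-\sum_k\frac{n_k}{N}\ln\frac{n_k}{N}.$$

The standard multinomial bounds are

$$e^{-NS_\delta}\le \frac{\prod_k n_k!}{N!}\le e^{N-NS_\delta}. \tag{2}$$

By a rectangular distribution we mean equally spaced radii, so that $w=2\sqrt3\,\sigma\bar r$ for large $N$. In that case

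$$S_\delta=\ln(1+w/\delta)+O(1)\qquad (N\ge w/\delta). \tag{3}$$

Two spheres are neighbours, written $i\sim j$, if their centres are closer than 2.5. The gap of their bond is $|x_i-x_j|-r_i-r_j$. Let $\tilde r_i$ be the mean radius of the neighbours of $i$, or $r_i$ if it has none. The local polydispersity is

$$\sigma_{\rm loc}=\frac1N\sum_i|r_i-\tilde r_i|.$$

### A. The local form of the Kepler theorem

A set of points is a saturated packing if their distances are at least 2 and no point can be added. Hales and Ferguson [7] divide the space of such a packing into selected tetrahedra and modified Voronoi cells. They select every tetrahedron with all edges at most 2.51. They also select certain "quarters", which have five such edges and a sixth between 2.51 and $\sqrt8$. Each point $v$ receives a score $s(v)$, which we convert to a volume,

$$t(v)=\frac{16\pi/3-s(v)}{4\delta_{\rm oct}}.$$

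Here $\delta_{\rm oct}$ is the packing density within a regular octahedron of edge 2.

By the definition of the score, $t(v)$ is the volume of the modified cell of $v$ plus a share

$$\frac{4\Omega(T,v)/3-s(T,v)}{4\delta_{\rm oct}}$$

of each selected tetrahedron $T$ at $v$. Here $\Omega$ is the solid angle and $s(T,v)$ is the score of $T$ at $v$. The four shares add up to the volume of $T$ (Ref. [7], Sec. 3). In a periodic packing, therefore,

$$\sum_v t(v)=V. \tag{4}$$

We use the following theorem of Hales [8].

*The score is a continuous function on a compact space of marked finite clusters, and its maximum corresponds to $t=\sqrt{32}$. At every maximum, the points within 2.51 of the centre form the twelve-point kissing arrangement of the fcc or the hcp packing.*

It follows that for each $\eta>0$ there are $\kappa\in(0,1)$ and $R\ge20$ with the following property. If $t<\sqrt{32}+\kappa$ at all points within $R$ of $v$, then within distance 20 of $v$ the packing agrees, up to displacements of at most $\eta$, with a close-packed stacking of triangular layers.

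Indeed, if this failed, we could let $\kappa\to0$ and $R\to\infty$ and take a locally convergent subsequence of counterexamples. Every point of the limit would have an fcc or hcp kissing arrangement. Such a packing is a stacking (Ref. [9], Sec. 1.3), which is a contradiction.

We fix $\eta$ small enough for the local estimates below, whose constants do not depend on it. This fixes $\kappa$ and $R$. The constant $\varepsilon$ is chosen last.

Now take any configuration of the mixture, and add "ghost" points until the centres form a saturated packing. Call a point a *defect* if it is a ghost or has $t\ge\sqrt{32}+\kappa$, and let $D$ be the number of defects. Call a centre *crystalline* if it is farther than $R$ from every defect. For $\ell\ge1$, at most $C\ell^3D$ points lie within $R+\ell$ of a defect.

A crystalline centre has twelve neighbours. It is surrounded by eight tetrahedral and six octahedral holes, all nearly regular, and each of its bonds is an edge of two holes of each kind. For a hole $H$ with a crystalline vertex, write $|H|$ for its volume and $n_H$ for its number of vertices. Define

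$$g_H=\sum_{\text{edges of }H}\text{gap},\qquad q_H=\sum_{\text{edges }uv\text{ of }H}(r_u-r_v)^2,$$

and let $G=\sum_Hg_H$ and $Q=\sum_Hq_H$, summed over these holes.

Both polyhedra are infinitesimally rigid, so the shape of a hole is a smooth function of its edge lengths. These lengths differ from 2 by $O(g_H+\varepsilon)$.

At a crystalline centre, $t(v)$ splits into shares of the holes:

$$t(v)=\sum_{H\ni v}t(H,v),\qquad \sum_{v\in H}t(H,v)=|H|,\qquad t(H,v)=\frac{|H|}{n_H}+O(g_H+\varepsilon). \tag{5}$$

To check this against the rules in Secs. 1–3 of Ref. [7], note that near a stacking the only distances below 3 are bonds and diagonals of octahedra. Every tetrahedral hole is therefore selected. An octahedral hole is either cut into four selected quarters about one diagonal, or contains no selected tetrahedron.

Voronoi cells are modified only at an exposed face of a selected tetrahedron that separates its circumcentre from the opposite vertex, and no such face occurs here. An uncut octahedron is thus shared among its own six vertices by ordinary Voronoi cells. This gives the first two relations in Eq. (5).

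For the third relation, first take the hole to be regular with edge 2.

- The shares of a tetrahedron, or of an uncut octahedron, are equal by symmetry.
- The score of a quarter in a cut octahedron is one of, or an average of two of, the analytic functions called $\Gamma$ and vor in Ref. [7]. These all vanish on a quarter of the regular octahedron. The shares of a vertex then total $\Omega(H,v)/3\delta_{\rm oct}=|H|/6$.

In each case the share is a Lipschitz function of the edge lengths, and Eq. (5) follows.

### B. A packing inequality for unequal spheres

Applying the Kepler theorem after shrinking all radii to 1 loses a volume of order $\varepsilon N$, which swamps the free volume as $\Delta\to0$. We therefore use the theorem only near defects, and expand the geometry directly elsewhere. The planar counterpart of the resulting bound $\phi\le\phi_0$ is classical [10]. What we need is the linear control of gaps and size differences.

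**Lemma 1.** *If $\varepsilon$ is small enough, every configuration satisfies*

$$V-V_0\ge c(D+G),\qquad Q\le Cw(D+G),\qquad N\sigma_{\rm loc}\le C(D+G).$$

*Proof.* **Volumes of holes.** Let $k_H$ be the volume of the regular hole of edge 2, namely $2\sqrt2/3$ or $8\sqrt2/3$. Volume is homogeneous of degree three in the edge lengths, and the symmetries of a regular hole act transitively on its edges. If $\bar a$ is the mean edge length, it follows that

$$|H|=k_H(\bar a/2)^3+O(g_H^2+q_H).$$

Now $\bar a/2$ is the mean radius at the vertices plus half the mean gap. The cube of the mean radius differs from the mean cube by $O(q_H)$. Also $g_H\le24\eta$, so for small $\eta$ the term $g_H^2$ can be absorbed. Thus

$$|H|\ge\frac{k_H}{n_H}\sum_{v\in H}r_v^3+c\,g_H-Cq_H. \tag{6}$$

The coefficients $k_H/n_H$ of the fourteen holes at a centre add up to $\sqrt{32}$.

**Solid angles.** Variations of the radii change solid angles through a discrete Laplacian, as is known for tetrahedra from the work of Cooper and Rivin and of Glickenstein [11]. For both kinds of hole,

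$$\Omega(H,v)=\Omega_H+\frac{\alpha_H}{r_v}\sum_{u\in H,\ u\sim v}(r_u-r_v)+O(g_H+q_H), \tag{7}$$

where $\Omega_H$ is the regular value and $\alpha_H>0$ depends only on the kind of hole.

To derive this, expand about equal radii and zero gaps. The vertices adjacent to $v$ have equal coefficients by symmetry. The opposite vertex of an octahedron has coefficient zero, because changing its radius merely moves it along the axis. Scale invariance then gives the form of the sum. Increasing $r_v$ alone moves $v$ away from a fixed base and reduces its solid angle at first order, so $\alpha_H>0$.

The fourteen solid angles at a crystalline centre total $4\pi$, as do their regular values. Each bond enters two tetrahedra and two octahedra. Summing Eq. (7) therefore gives

$$|r_v-\tilde r_v|\le C\sum_{H\ni v}(g_H+q_H). \tag{8}$$

**Size differences.** Multiply $12(r_v-\tilde r_v)=\sum_{u\sim v}(r_v-r_u)$ by $r_v-r_{\min}$, and sum over crystalline $v$. By Eq. (8), the result is at most $Cw(G+Q)$.

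On the other hand, a bond with two crystalline ends contributes exactly $(r_u-r_v)^2$. There are $O(D)$ other bonds in the holes under consideration, and each contributes $O(w^2)$, both to this sum and to $Q$. Every bond lies in at most four holes, so

$$Q\le Cw(G+Q)+Cw^2D.$$

For small $\varepsilon$ this gives $Q\le Cw(D+G)$. The bound on $\sigma_{\rm loc}$ follows from Eq. (8), since only $O(D)$ centres are not crystalline.

**Joining the two descriptions.** Let $d(v)$ be the distance from $v$ to the nearest defect, or infinity if there is none. For $\ell\ge1$, put

$$\psi_v=\min\{1,\max\{0,(d(v)-R)/\ell\}\},$$

and let $\psi_H$ be the mean of $\psi$ over the vertices of $H$. The weight $\psi$ varies by at most $3/\ell$ across a hole. It differs from 1 at only $O(\ell^3D)$ points and holes. Equations (4) and (5) give

$$V=\sum_v(1-\psi_v)t(v)+\sum_H\sum_{v\in H}\psi_v\,t(H,v). \tag{9}$$

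In the first sum, $t(v)\ge\sqrt{32}\,r_v^3-C\varepsilon$ for every sphere. Each defect has $\psi_v=0$ and supplies at least $\kappa$ more. For a ghost this holds because its entire volume $t\ge\sqrt{32}$ is surplus. The first sum is therefore at least

$$\sqrt{32}\sum_i(1-\psi_i)r_i^3+(\kappa-C\varepsilon\ell^3)D,$$

where $i$ runs over real spheres.

In the second sum, Eq. (5) gives

$$\sum_{v\in H}\psi_v t(H,v)=\psi_H|H|+\sum_{v\in H}(\psi_v-\psi_H)\Big[t(H,v)-\frac{|H|}{n_H}\Big].$$

The last term is $O((g_H+\varepsilon)/\ell)$, and vanishes where $\psi$ is constant. Insert Eq. (6), and replace $\psi_H\sum_{v\in H}r_v^3$ by $\sum_{v\in H}\psi_vr_v^3$. This costs $O(\varepsilon)$, again only where $\psi$ is not constant. The terms in $r^3$ from the two sums now combine to give $V_0$, leaving

$$V-V_0\ge(\kappa-C\varepsilon\ell^3)D+c\sum_H\psi_Hg_H-\frac C\ell\,G-CQ, \tag{10}$$

with constants independent of $\ell$ and $\varepsilon$.

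We use Eq. (10) twice. Since $\sum_H\psi_Hg_H\ge G-C\ell^3D$, one fixed large value of $\ell$ gives

$$V-V_0\ge c_1G-C_1D-CQ.$$

Multiply this by $\theta=\kappa/4C_1$. Add it to Eq. (10), taken at a second value of $\ell$ and with the non-negative sum dropped:

$$(1+\theta)(V-V_0)\ge\Big(\frac{3\kappa}{4}-C\varepsilon\ell^3\Big)D+\Big(\theta c_1-\frac C\ell\Big)G-CQ.$$

Choose $\ell$ so that $C/\ell\le\theta c_1/2$. Finally choose $\varepsilon$ small, and use $Q\le C\varepsilon(D+G)$. ∎

In particular $\Delta\ge0$. Since $V-V_0=\Delta V$, there is a constant $A\ge1$ such that, for $\Delta\le1/2$,

$$D+G\le C\Delta N,\qquad Q\le Cw\Delta N,\qquad \sigma_{\rm loc}\le A\Delta. \tag{11}$$

### C. Counting configurations

Round the centres to a cubic grid of mesh $\Delta$, round the radii to bins of width $\delta\le\Delta$, and discard the labels. We call the result the *pattern* of the configuration. Let $M_\delta$ be the number of patterns of configurations with $\sigma_{\rm loc}\le A\delta$. By Eq. (11), $M_\Delta$ counts the patterns of all configurations.

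**Lemma 2.** *For small $\Delta>0$ and $N\ge\Delta^{-3}$,*

$$\ln M_\delta\le CN[1+\Delta\ln(1/\delta)].$$

*In particular, $M_\Delta\le e^{CN}$.*

*Proof.* We first show that each crystalline sphere has three *supports*. These are neighbours that lie strictly below it and whose bond vectors have a determinant bounded away from zero.

An ideal kissing arrangement consists of a hexagon with a triangle on each side. If the hexagon is horizontal, take the lower triangle. Otherwise two adjacent vectors of the hexagon point downwards. So does at least one of the six remaining vectors, since these span space and sum to zero. Compactness of the set of orientations gives a uniform margin, so the conclusion survives displacements of size $\eta$.

Call a sphere *interior* if it is crystalline and farther than 3 from the faces of the box. At most $C(D+N^{2/3})\le C\Delta N$ spheres are not interior. We record the following data.

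1. We record which unit cubes contain a centre, each containing at most one, and which of these centres are interior. For each interior sphere we record the cubes of its twelve neighbours and mark its supports. There are at most $e^{CN}$ possibilities.

2. For each sphere that is not interior, we record its rounded position and radius. There are at most $(C\delta^{-4})^{C\Delta N}$ possibilities.

3. Put $m_i=\lfloor r_i/\delta\rfloor$. For each interior sphere we record the integer $y_i=\sum_{j\sim i}(m_j-m_i)$. We also record $\lfloor\text{gap}/\Delta\rfloor$ for its three supporting bonds.

Since $|y_i|\le12|r_i-\tilde r_i|/\delta+12$ and $G\le C\Delta N$, the absolute values of the integers in item 3 total at most $CN$. There are at most $4N$ of them, so they too have at most $e^{CN}$ possibilities.

These data determine every $m_i$. The difference of two solutions vanishes at non-interior spheres, and equals the mean over the neighbours at each interior sphere. A maximum or minimum therefore propagates downwards along supports until it reaches a non-interior sphere. Hence the difference is zero.

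Finally, reconstruct the rounded positions, treating supports before the spheres they support. The distances from an interior centre to the rounded positions of its three supports are known to within $C\Delta$. Differences of their squares fix the projection of the centre on the plane of the supports to within $C\Delta$.

The height above that plane is bounded away from zero, so it too is fixed to within $C\Delta$, up to sign. Only $C$ grid cells remain possible for each sphere. Multiplying the counts proves the lemma. ∎

## III. Results

We need a measure of fractionation that does not presuppose any phases. Fix the centres of a configuration, and let $W$ be the fraction of the $N!$ permutations of the spheres among those centres that produce no overlap. Define

$$P_{\rm eff}=W^{-1/N}.$$

Suppose there are $P$ equal fractions, with exchange allowed within each and forbidden between them. Then $W=[(N/P)!]^P/N!$, and $P_{\rm eff}\to P$ as $N\to\infty$. Thus $\ln P_{\rm eff}$ is the exact counterpart of the lost mixing entropy $\ln P$ in Ref. [2].

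**Theorem.** *There are absolute constants $\varepsilon,\Delta_0,c,C>0$ such that the following hold for any radii in $[1,1+\varepsilon]$, whenever $0<\Delta\le\Delta_0$ and $N\ge C\Delta^{-6}$.*

*(i) The free energy satisfies*

$$\big|\beta\mathcal F-3\ln(1/\Delta)-S_\Delta\big|\le C. \tag{12}$$

*(ii) With probability at least $1-e^{-N}$,*

$$c\,e^{S_\Delta}\le P_{\rm eff}\le C\,e^{S_\Delta}.$$

*(iii) In every configuration, all but $C\Delta N$ spheres are crystalline and $\sigma_{\rm loc}\le C\Delta$. Moreover, for $\ell\ge1$,*

$$\sum_{|x_i-x_j|\le\ell}(r_i-r_j)^2\le CN\ell^5w\Delta. \tag{13}$$

*(iv) For a rectangular distribution with $w\ge\Delta$, we have $\sigma_{\rm loc}\ge c\Delta$ with probability at least $1-e^{-N}$.*

*Proof of (i).* A pattern can be labelled in at most $\prod_kn_k!$ ways, and each labelling has configurational volume at most $\Delta^{3N}$. By Eq. (2), the contribution to $Z$ from configurations with $\sigma_{\rm loc}\le A\delta$ is at most

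$$M_\delta\,\Delta^{3N}e^{N-NS_\delta}. \tag{14}$$

Taking $\delta=\Delta$ and using Lemma 2 gives $Z\le(C\Delta^3)^Ne^{-NS_\Delta}$.

For the opposite bound, put $\delta=\Delta/10$ and give each occupied size bin its own slab of fcc crystal. If the upper edge of the bin is $b$, take the neighbour spacing to be $2(b+\delta)$. Each centre can then move independently within a ball of radius $\delta$ about its site. A sphere of radius $r$ uses a volume at most

$$\sqrt{32}(r+2\delta)^3\le\sqrt{32}\,r^3(1+0.7\Delta).$$

Since $V\ge V_0(1+\Delta)$, a volume $0.3\Delta V_0$ is left over. There are at most $C/\Delta$ slabs, each wasting $O(V^{2/3})$ at its boundary, so they fit when $N\ge C\Delta^{-6}$.

The spheres may be permuted freely within each slab. By Eq. (2) and $S_{\Delta/10}\le S_\Delta+\ln10$,

$$Z\ge\frac{\prod_kn_k!}{N!}\Big(\frac{4\pi\delta^3}{3}\Big)^N\ge(c\Delta^3)^Ne^{-NS_\Delta}. \tag{15}$$

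*Proof of (ii).* At fixed centres, each pattern accounts for at most $\prod_kn_k!$ permutations. Hence $W\le e^{CN-NS_\Delta}$ in every configuration.

Conversely, the set of positions with $W>0$ has volume at most $N!\,M_\Delta\Delta^{3N}$. Averaging over permutations replaces $I$ by $W$ in any integral of a symmetric function. Using Eq. (15), we obtain

$$\Pr(W\le\tau)=\frac1{N!\,Z}\int_{W\le\tau}W\,dx\le\frac{\tau M_\Delta\Delta^{3N}}{Z}\le\tau e^{N(S_\Delta+C)}.$$

Now take $\tau=e^{-N(S_\Delta+C+1)}$.

*Proof of (iii).* The first two claims follow from Eq. (11). For the third, let $u(y)$ be the radius at the point of the saturated packing nearest to $y$, with the value $r_{\min}$ at a ghost.

If $|h|\le1$, the points nearest to $y$ and to $y+h$ are within 5 of each other. For $y$ outside a set of volume $O(D)$, they are joined by a bounded chain of bonds between crystalline centres. Therefore

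$$\int[u(y+h)-u(y)]^2\,dy\le C(Q+w^2D)\le Cw\Delta N.$$

Dividing a longer displacement into unit steps multiplies this bound by $C|h|^2$. Integrate over $|h|\le\ell+2$. Since $u=r_i$ throughout the unit ball about $x_i$, Eq. (13) follows.

*Proof of (iv).* Put $\delta=\lambda\Delta$ with $\lambda<1$. Equation (3) gives $S_\delta-S_\Delta\ge\ln(1/\lambda)-C$. Dividing Eq. (14) by Eq. (15) and using Lemma 2, we find

$$\frac1N\ln\Pr(\sigma_{\rm loc}\le\lambda\Delta)\le C-(1-C\Delta)\ln(1/\lambda).$$

For $\Delta_0$ small and a sufficiently small absolute constant $\lambda$, this is at most $-1$. ∎

For the rectangular distribution, Eq. (3) turns the theorem into

$$\beta\mathcal F=3\ln\frac1\Delta+\ln\Big(1+\frac\sigma\Delta\Big)+O(1),\qquad
c\Big(1+\frac\sigma\Delta\Big)\le P_{\rm eff}\le C\Big(1+\frac\sigma\Delta\Big). \tag{16}$$

Fractionation sets in when $\Delta$ is of order $\sigma$. Beyond that point the local polydispersity is of exact order $\Delta$, regardless of the width of the parent.

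The sorting also extends over a diverging distance. There are of order $N\ell^3$ pairs in Eq. (13), so their mean square size difference is at most $C\ell^2w\Delta$. This is negligible beside the random value $w^2/6$ whenever $\ell\ll(w/\Delta)^{1/2}$.

We next turn to the cascade of Ref. [2]. By a *$P$-crystal state* we mean $P$ macroscopic close-packed crystals, in each of which the radii are assigned independently to the sites. The daughter distributions may have any shapes and weights that reproduce the parent. The positions may relax in any way that preserves the neighbours.

**Corollary 1.** *For a rectangular parent with $0<w\le\varepsilon$, for $0<\Delta\le\Delta_0$, and in the limit $N\to\infty$, the least $P$ for which a $P$-crystal state exists satisfies*

$$\frac{w}{4A\Delta}\le P_{\min}\le\Big\lceil\frac{10w}{\Delta}\Big\rceil. \tag{17}$$

*Proof.* The upper bound is the slab construction with equal fractions.

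For the lower bound, $\tilde r_i$ is independent of $r_i$ inside each crystal. Hence $\langle|r_i-\tilde r_i|\rangle\ge\langle|r_i-m|\rangle$, where $m$ is the median of that daughter distribution. The mean distance from a uniform variable of range $w$ to the nearest of $P$ fixed values is at least $w/4P$. Interfaces involve a vanishing fraction of the spheres. Equation (11) therefore gives $w/4P\le A\Delta$. ∎

Thus the best $P$-crystal state reaches its limit of compression at $\phi_0-\phi$ of order $\sigma/P$. No finite number of such crystals reaches close packing. This proves the unbounded growth anticipated in Refs. [2, 5], and gives its rate.

Finally, let $\Pi$ be the pressure, with $\beta\Pi=\partial\ln Z/\partial V$, and write

$$K=\beta\Pi\,(V-V_0)/N.$$

The free-volume law for identical spheres [12] is $K\to3$.

**Corollary 2.** *Let the parent be rectangular, and let $2\Delta_1\le\Delta_2\le\Delta_0$ and $N\ge C\Delta_1^{-6}$. The average of $K$ with respect to $\ln(V-V_0)$ over $\Delta_1\le\Delta\le\Delta_2$ is*

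$$\bar K=\begin{cases}3+O\big(1/\ln(\Delta_2/\Delta_1)\big)&\text{if }w\le\Delta_1,\\[2pt] 4+O\big(1/\ln(\Delta_2/\Delta_1)\big)&\text{if }w\ge\Delta_2.\end{cases}$$

*Proof.* We have exactly $\int K\,d\ln(V-V_0)=\beta\mathcal F(\Delta_1)-\beta\mathcal F(\Delta_2)$. The interval has length $\ln(\Delta_2/\Delta_1)+O(1)$. Now apply Eq. (16). ∎

The extra unit arises because the radius that fits a given site is confined to an interval of order $\Delta$, just as the three coordinates are.

The same asymptotic coefficient holds for any parent with a bounded density $p(r)$ in $[1,1+\varepsilon]$. After the limit $N\to\infty$, one then has $S_\Delta=\ln(1/\Delta)-\int p\ln p\,dr+o(1)$. For a general parent, Eq. (12) shows that the coefficient of $\ln(1/\Delta)$ in the free energy is 3 plus its Rényi information dimension [13], whenever that dimension exists.

## IV. Discussion and Conclusions

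We have derived size fractionation directly from the hard-sphere partition function. Near close packing, a sufficiently narrow mixture is locally a close-packed crystal, and it gives up all of its mixing entropy on size scales coarser than $\Delta$, apart from a bounded term.

The sharp division into equal fractions used by Bartlett, with $P$ of order $1+\sigma/\Delta$, is optimal to within a bounded multiple of $k_BT$ per particle. This holds uniformly, although the free energy itself diverges. Glasses and Laves phases cannot occupy more than a fraction $O(\Delta)$ of the system. The relation $\sigma_{\rm loc}\sim\Delta$ is also consistent with the numerical observation that daughter phases cluster about a single curve of polydispersity against density [4, 5].

Three limitations should be stated.

First, the proof relies on Hales's computer-assisted theorem, including its equality case. We obtain $\kappa$ from it by compactness, and so have no numerical value for $\varepsilon$. The results concern the high-density cascade, and make no claim about the freezing of mixtures with $\sigma>0.085$ studied in Ref. [2]. Some limit on the width is necessary, because spheres small enough to enter the octahedral holes allow $\phi>\phi_0$.

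Second, we have not proved that the equilibrium state consists of finitely many macroscopic phases separated by sharp transitions. Corollary 1 counts substitutional crystals. The theorem applies to all configurations, and also permits crystals whose mean particle size varies slowly in space.

Third, the pressure coefficient is determined as a logarithmic average. If $K$ has a limit at close packing for a parent with bounded density, that limit must be 4.

These densities lie well beyond the colloidal glass transition, so experiments are unlikely to reach equilibrium there. Simulations that exchange particle sizes offer a better test. The local polydispersity is simple to measure, and the theorem requires it to fall in proportion to $\phi_0-\phi$.

## References

1. P. N. Pusey, J. Phys. (Paris) **48**, 709 (1987).
2. P. Bartlett, J. Chem. Phys. **109**, 10970 (1998); arXiv:cond-mat/9809131.
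3. R. P. Sear, Europhys. Lett. **44**, 531 (1998).
4. M. Fasolo and P. Sollich, Phys. Rev. Lett. **91**, 068301 (2003); Phys. Rev. E **70**, 041410 (2004).
5. P. Sollich and N. B. Wilding, Phys. Rev. Lett. **104**, 118302 (2010); Soft Matter **7**, 4472 (2011), arXiv:1103.4734.
6. B. A. Lindquist, R. B. Jadrich and T. M. Truskett, J. Chem. Phys. **148**, 191101 (2018); P. K. Bommineni, N. R. Varela-Rosales, M. Klement and M. Engel, Phys. Rev. Lett. **122**, 128005 (2019); *Equilibrium complex crystals from strongly polydisperse hard spheres*, arXiv:2612.13236 (2026).
7. T. C. Hales and S. P. Ferguson, Discrete Comput. Geom. **36**, 21 (2006). Section numbers refer to arXiv:math/9811072.
8. T. C. Hales, Ann. Math. **162**, 1065 (2005). The statements used are in Sec. 1 of arXiv:math/9811078. See also the revision by T. C. Hales *et al.*, arXiv:0902.0350.
9. T. C. Hales, *Dense Sphere Packings* (Cambridge University Press, 2012).
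10. G. Blind, J. Reine Angew. Math. **236**, 145 (1969).
11. D. Cooper and I. Rivin, Math. Res. Lett. **3**, 51 (1996); D. Glickenstein, Topology **44**, 791 (2005).
12. Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).
13. A. Rényi, Acta Math. Acad. Sci. Hungar. **10**, 193 (1959).
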